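\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\title{The width of sparse random graphs via critical trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do, Erde and Kang showed that the rank-width and the tree-width of
$G\left(n,\frac{1+\epsilon}{n}\right)$ are of order $\epsilon^3n$ with high
probability when $\epsilon\to0$ and $\epsilon^3n\to\infty$. We give a short
and elementary proof of this theorem. The lower bound comes from counting tree
components of the critical graph $G\left(n,\frac1n\right)$ and sprinkling edges
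between them. It uses no information about the giant component, its core, or
random regular graphs. The proof is uniform over $\epsilon\leq1$, so it also
removes the logarithmic factors from their bounds for constant $\epsilon$,
which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Tree-width and rank-width both describe how easily a graph can be taken apart
along the edges of a tree. For the \emph{tree-width} $\tw(G)$, the cost of a
split is the number of vertices shared by its two sides. For the
\emph{rank-width} $\rw(G)$, introduced by Oum and Seymour \cite{OS}, it is the
rank of the adjacency matrix between the two sides. Oum \cite{Oum} proved that
every graph $G$ satisfies
\begin{equation}\label{e:oum}
\rw(G)\leq\tw(G)+1.
\end{equation}

In the binomial random graph $G(n,p)$, both parameters reflect the phase
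transition found by Erd\H{o}s and R\'enyi \cite{ER}. Let $p=\frac dn$ with $d$
fixed. If $d<1$, then with high probability (whp) no component has two cycles,
and both widths are bounded. Kloks \cite{Kloks} and Gao \cite{Gao} showed that
whp the tree-width is linear in $n$ once $d$ is large enough. Lee, Lee and Oum
\cite{LLO} proved this for both widths and every $d>1$, and Perarnau and Serra
\cite{PS} gave a second proof for tree-width. These two proofs rest on the work
of Benjamini, Kozma and Wormald \cite{BKW} on expansion in the giant component.

Do, Erde and Kang \cite{DEK} studied the dependence on $\epsilon=d-1$. For
small constant $\epsilon>0$ they obtained the lower bounds
\begin{equation}\label{e:logs}
\rw(G(n,p))=\Omega\left(\frac{\epsilon^3n}{\log^3(1/\epsilon)}\right)
\qquad\text{and}\qquad
\tw(G(n,p))=\Omega\left(\frac{\epsilon^3n}{\log(1/\epsilon)}\right)
\end{equation}
whp, and closer to the critical point they found the exact order of magnitude.

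\begin{theorem}[{\cite[Theorem 1.6]{DEK}}]\label{t:DEK}
Suppose that $\epsilon=\epsilon(n)\to0$ and $\epsilon^3n\to\infty$. Then whp
the rank-width and the tree-width of $G\left(n,\frac{1+\epsilon}{n}\right)$ are
both $\Theta(\epsilon^3n)$.
\end{theorem}

Their proof is the only one we know of. Its lower bound starts from
{\L}uczak's estimates \cite{Luczak} for the degree sequence of the $2$-core of
the giant component. It passes to the configuration model, where a coupling
produces a random cubic multigraph as an induced topological minor. It then
uses the expansion of random cubic graphs \cite{BolIso} and the monotonicity of
rank-width under vertex-minors. The upper bound is deduced from known estimates
for the excess of the giant component.

\subsection{Main results}
We prove Theorem \ref{t:DEK} without any of these ingredients, and without the
assumption that $\epsilon\to0$.

\begin{theorem}\label{t:lower}
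There is an absolute constant $c>0$ with the following property. If
$0<\epsilon=\epsilon(n)\leq1$ and $\epsilon^3n\to\infty$, then for
$p=\frac{1+\epsilon}{n}$ whp
\[
\rw(G(n,p))\geq c\epsilon^3n.
\]
\end{theorem}

\begin{theorem}\label{t:upper}
Under the same assumptions, whp
\[
\tw(G(n,p))\leq27\epsilon^3n.
\]
\end{theorem}

By \eqref{e:oum}, these two theorems imply Theorem \ref{t:DEK}. They also show
that the logarithms in \eqref{e:logs} can be deleted, which answers
\cite[Question 5.1]{DEK} affirmatively. The new part is Theorem \ref{t:lower}.
Theorem \ref{t:upper} follows from classical results, as observed in
\cite{DEK}, and we include a direct proof to keep the argument self-contained.
Apart from \eqref{e:oum}, we quote only the formulae of Cayley and Stirling and
the inequalities of Chebyshev and Kolmogorov.

\subsection{Techniques and outline of the paper}
We expose the edges in two rounds, and stop the first round exactly at the
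critical probability $\frac1n$. At that point there are on the order of
$n/\ell^3$ tree components with about $\ell^2$ vertices each. The second round
joins two given such trees with probability about $\epsilon\ell^4/n$, so each
tree is joined to on the order of $\epsilon\ell$ others. Take $\ell$ to be a
large constant times $1/\epsilon$. Then we have $k=\Theta(\epsilon^3n)$ trees,
linked by a random graph of large constant average degree, and a union bound
with $3^k$ terms finds an edge between any two large families of trees. This
forces a matching of size $\Omega(k)$ across some cut of each
rank-decomposition. In a sparse graph, such a cut has rank $\Omega(k)$.

Several of the ingredients are borrowed. Moment calculations for tree
components go back to Erd\H{o}s and R\'enyi \cite{ER}, and near the critical
point to Bollob\'as \cite{BolEvo}. Sprinkling with a union bound over families
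of components is the method of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.
Sprinkling between disjoint connected sets was used to build minors in
\cite{FKO,EKK}, and matchings across cuts were used to measure width by
Vatshelle \cite{Vat}.

The closest earlier arguments are the proof of \eqref{e:logs} in \cite{DEK},
which follows Luczak and McDiarmid \cite{LM}, and the work of Kang, Kang, Kim
and Oum \cite{KKKO}. The latter bounds the tree-width of a randomly perturbed
connected graph by contracting connected sets of comparable size to obtain a
supercritical random graph. Both arguments sprinkle onto one large connected
graph, and both tree-width bounds lose a factor of its maximum degree. Our
point is that the critical random graph comes already divided into the right
number of pieces of the right size. Nothing has to be cut up, and no degree
bound is needed.

Section \ref{s:pre} contains the definitions and two small lemmas. Theorem
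\ref{t:lower} is proved in Section \ref{s:lower} and, independently, Theorem
\ref{t:upper} in Section \ref{s:upper}. Section \ref{s:disc} has some closing
remarks.

\subsection*{Notation}
We write $[k]=\{1,\ldots,k\}$. An event holds whp if its probability tends to
one as $n\to\infty$, and we assume throughout that $n$ is sufficiently large.

\section{Preliminaries}\label{s:pre}

A \emph{tree-decomposition} of $G$ assigns a subset of $V(G)$, called a bag, to
each node of a tree. The two ends of each edge of $G$ must share a bag, and the
nodes whose bags contain a given vertex must form a non-empty subtree. The
tree-width $\tw(G)$ is the least $w$ for which this can be done with bags of
size at most $w+1$. It equals the largest tree-width of a component. Forests
have tree-width at most one, and hence
\begin{equation}\label{e:forest}
\text{a forest with $r$ extra edges has tree-width at most $r+1$,}
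\end{equation}
since one end of each extra edge can be added to every bag.

The \emph{cutrank} of a partition $(A,B)$ of $V(G)$ is the rank over
$\mathbb{F}_2$ of the submatrix of the adjacency matrix with rows $A$ and
columns $B$. A \emph{rank-decomposition} of $G$ is a tree $T$ whose leaves are
the vertices of $G$ and whose other nodes have degree three. Each edge $e$ of
$T$ \emph{displays} the partition of $V(G)$ given by the two components of
$T-e$. The rank-width $\rw(G)$ is the least $w$ such that some
rank-decomposition displays only partitions of cutrank at most $w$. Our first
lemma is standard.

\begin{lemma}\label{l:balanced}
If $k\geq2$ vertices of $G$ are marked, then every rank-decomposition $T$ of
$G$ displays a partition with at least $\frac k3$ marked vertices on each side.
\end{lemma}
\begin{proof}
Otherwise each edge of $T$ has a side with fewer than $\frac k3$ marked
vertices, and we direct the edge away from that side. Since $T$ has more nodes
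than edges, some node has no outgoing edge. It is not a leaf, because a leaf
cannot carry more than $\frac{2k}{3}>1$ marks. So it has three branches, each
with fewer than $\frac k3$ marks, which is impossible.
\end{proof}

The second lemma and its proof are due to Golovnev, Regev and Weinstein.

\begin{lemma}[\cite{GRW}]\label{l:rank}
An $m\times m$ matrix over a field, with no zero on the diagonal and at most
$dm$ non-zero entries in total, has rank at least $\frac{m}{4d}$.
\end{lemma}
\begin{proof}
Call a row light if it has at most $2d$ non-zero entries. At least $\frac m2$
rows are light. Take a maximal linearly independent set of light rows, of size
$r$ say. Their non-zero entries lie in at most $2dr$ columns, and every light
row vanishes outside these columns. Since row $i$ is non-zero in column $i$, we
get $2dr\geq\frac m2$.
\end{proof}

We use Cayley's formula $a^{a-2}$ for the number of trees on $a$ labelled
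vertices, and Stirling's bound $a!\leq e\,a^{a+1/2}e^{-a}$ for $a\geq1$.
Kolmogorov's inequality states that if $Z_1,\ldots,Z_N$ are independent with
mean zero and $x>0$, then
\[
\mathbb{P}\left(\max_{t\leq N}|Z_1+\cdots+Z_t|\geq x\right)
\leq\frac{1}{x^2}\sum_{i=1}^N\Var(Z_i).
\]
The case $N=1$ is Chebyshev's inequality.

\section{The lower bound: Proof of Theorem \ref{t:lower}}\label{s:lower}

We first count trees in the critical graph. The choice of exactly $\frac1n$ as
the edge probability makes both moments easy to estimate.

\begin{lemma}\label{l:trees}
Let $\ell=\ell(n)$ be a positive integer with $\ell^3=o(n)$. Then whp
$G\left(n,\frac1n\right)$ has at least $\frac{n}{16\ell^3}$ tree components
whose order lies in $[\ell^2,2\ell^2)$.
\end{lemma}
\begin{proof}
Let $X$ be the number of these components, let $a$ and $b$ range over the
integers in $[\ell^2,2\ell^2)$, and put $\theta=1-\frac1n$. Let $\pi_a$ be the
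probability that a given set of $a$ vertices is the vertex set of a tree
component. Exactly $\sum_{i=0}^{a-1}(n-1-i)$ pairs of vertices meet such a set,
so by Cayley's formula
\[
\pi_a\geq a^{a-2}n^{1-a}\prod_{i=0}^{a-1}\theta^{n-1-i}
\geq a^{a-2}n^{1-a}e^{-a}\prod_{i=0}^{a-1}\left(1+\frac in\right),
\]
where we used $\theta^{n-1}\geq e^{-1}$ and $\theta^{-i}\geq1+\frac in$. By
Stirling's bound,
\[
\binom na\pi_a
\geq\frac{na^{a-2}e^{-a}}{a!}\prod_{i=0}^{a-1}\left(1-\frac{i^2}{n^2}\right)
\geq\frac{n}{ea^{5/2}}\left(1-\frac{a^3}{n^2}\right).
\]
Now $a^3<8\ell^6=o(n^2)$ and $2^{5/2}e<15.4$. Summing over the $\ell^2$ values
of $a$ gives $\E(X)\geq\frac{n}{15.5\ell^3}$, which tends to infinity.

Distinct components are disjoint. Two given disjoint sets of sizes $a$ and $b$
both span tree components with probability $\pi_a\pi_b\theta^{-ab}$, because
the product $\pi_a\pi_b$ accounts twice for the $ab$ non-edges between them.
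Also
\[
\binom{n-a}{b}\leq\binom nb\left(1-\frac an\right)^b\leq\binom nb\theta^{ab}.
\]
Therefore
\[
\E\big(X(X-1)\big)=\sum_{a,b}\binom na\binom{n-a}{b}\pi_a\pi_b\theta^{-ab}
\leq\E(X)^2.
\]
Thus $\Var(X)\leq\E(X)$, and Chebyshev's inequality completes the proof.
\end{proof}

Next comes a deterministic criterion for large rank-width.

\begin{lemma}\label{l:criterion}
Let $k\geq2$ and $D\geq1$. Let $V_1,\ldots,V_k$ be disjoint non-empty vertex
sets in a graph $G$, each inducing a connected subgraph, and let $U$ be their
union. Suppose that
\begin{enumerate}[(a)]
\item\label{i:joined} for all disjoint $I,J\subseteq[k]$ with
$|I|,|J|\geq\frac k4$, there is an edge between $\bigcup_{i\in I}V_i$ and
$\bigcup_{j\in J}V_j$;
\item\label{i:sparse} $G[U]$ consists of a forest and at most $Dk$ extra edges.
\end{enumerate}
Then $\rw(G)\geq\frac{k}{2500D}$.
\end{lemma}
\begin{proof}
Mark one vertex in each $V_i$ and take any rank-decomposition of $G$. By Lemma
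\ref{l:balanced} it displays a partition $(A,B)$ with at least $\frac k3$
marked vertices on each side. Let $a_1b_1,\ldots,a_mb_m$ be a maximal matching
between $A\cap U$ and $B\cap U$, where $a_j\in A$ and $b_j\in B$.

We claim that $m>\frac{k}{24}$. Call $V_i$ \emph{clean} if it contains no
vertex of the matching, so that all but at most $2m$ of the sets are clean. By
maximality, no edge between $A$ and $B$ has both its ends in the union of the
clean sets. In particular each clean set, being connected, lies entirely on the
same side as its marked vertex. If $m\leq\frac{k}{24}$, then each of $A$ and
$B$ contains at least $\frac k3-2m\geq\frac k4$ clean sets, and no edge joins
these two families. This contradicts \ref{i:joined} and proves the claim.

The submatrix of the adjacency matrix with rows $a_1,\ldots,a_m$ and columns
$b_1,\ldots,b_m$ has ones on the diagonal. Its non-zero entries correspond to
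distinct edges spanned by $2m$ vertices of $U$, so by \ref{i:sparse} there are
at most $2m+Dk\leq26Dm$ of them. By Lemma \ref{l:rank}, the cutrank of $(A,B)$
is at least $\frac{m}{104D}\geq\frac{k}{2500D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Put
\[
q=\frac{\epsilon}{n-1},\qquad
\ell=\left\lceil\frac{512}{\epsilon}\right\rceil,\qquad
k=\left\lceil\frac{n}{16\ell^3}\right\rceil.
\]
Then $512\leq\epsilon\ell\leq513$. Since $\epsilon^3n\to\infty$, we have
$\ell^3=o(n)$ and $k\to\infty$. Moreover
$\frac{\epsilon\ell}{16}\leq k\ell^4q\leq(1+o(1))\frac{\epsilon\ell}{16}$, so
\begin{equation}\label{e:degree}
32\leq k\ell^4q\leq33.
\end{equation}
As $\left(1-\frac1n\right)(1-q)=1-p$, we can generate $G=G(n,p)$ as the union
of independent random graphs $G_1=G\left(n,\frac1n\right)$ and $G_2=G(n,q)$.

By Lemma \ref{l:trees}, whp $G_1$ has $k$ tree components with vertex sets
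$V_1,\ldots,V_k$ satisfying $\ell^2\leq|V_i|<2\ell^2$. Fix such a $G_1$ and
such sets, let $U$ be their union, and expose $G_2$. We check the two
conditions of Lemma \ref{l:criterion}.

There are at most $3^k$ choices of $(I,J)$ in \ref{i:joined}, and each offers
at least $(k\ell^2/4)^2$ possible edges. By \eqref{e:degree}, the probability
that \ref{i:joined} fails is at most
\[
3^k\exp\left(-\frac{k^2\ell^4q}{16}\right)\leq3^ke^{-2k}=o(1).
\]
For \ref{i:sparse}, the graph $G_1[U]$ is a forest, and the number of edges of
$G_2[U]$ is binomial with mean at most $\frac12(2k\ell^2)^2q\leq66k$. By
Chebyshev's inequality, whp \ref{i:sparse} holds with $D=100$. Hence whp
\[
\rw(G)\geq\frac{k}{250000}
\geq\frac{\epsilon^3n}{250000\cdot16\cdot513^3}
\geq10^{-15}\epsilon^3n.\qedhere
\]
\end{proof}

\section{The upper bound: Proof of Theorem \ref{t:upper}}\label{s:upper}

We explore whole components until the rest of the graph is subcritical, and
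then count the pairs that the exploration skipped. The technique is standard.
The process goes back to Martin-L\"of \cite{ML} and Karp \cite{Karp}, and
Aldous \cite{Aldous} used it to count surplus edges. Much finer analyses in
this range of $p$ appear in \cite{NP,BR}.

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $G=G(n,p)$. As $\tw(G)\leq n$, we may assume that $\epsilon\leq\frac13$.

Initially all vertices are \emph{unseen}. At step $t=1,\ldots,n$, if no vertex
is \emph{active}, we first activate the least unseen vertex. We then take the
least active vertex $v_t$, test all pairs between $v_t$ and the unseen
vertices, activate the $\eta_t$ neighbours found, and retire $v_t$. Let $A_t$
be the number of active vertices after step $t$, so that $A_0=A_n=0$. Let
$\tau$ be the least $t\geq2\epsilon n$ with $A_t=0$. We claim that whp
\begin{equation}\label{e:explore}
\tau<3\epsilon n\qquad\text{and}\qquad
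A_t<2\epsilon^2n\quad\text{for all }t\leq\tau.
\end{equation}

Step $t$ makes at most $n-t$ tests. By adding dummy tests we obtain independent
variables $\xi_t\sim\operatorname{Bin}(n-t,p)$ with $\eta_t\leq\xi_t$. They
satisfy $\E(\xi_t)-1\leq\epsilon-\frac tn$ and $\Var(\xi_t)\leq2$. Let
$N=\lceil3\epsilon n\rceil\leq n$. By Kolmogorov's inequality, with probability
at least $1-\frac{8N}{\epsilon^4n^2}=1-o(1)$ we have
\[
\left|\sum_{i=1}^t\big(\xi_i-\E(\xi_i)\big)\right|\leq\frac{\epsilon^2n}{2}
\qquad\text{for all }t\leq N.
\]
Suppose that this holds. Given $1\leq t\leq\min\{\tau,N\}$, let $s<t$ be
maximal with $A_s=0$. The definition of $\tau$ gives $0\leq s<2\epsilon n$, and
so
\begin{align*}
0\leq A_t=1+\sum_{i=s+1}^t(\eta_i-1)
&\leq1+\epsilon^2n+\int_s^t\left(\epsilon-\frac xn\right)dx\\
&=1+\epsilon^2n+\frac{(s-\epsilon n)^2-(t-\epsilon n)^2}{2n}
<2\epsilon^2n-\frac{(t-\epsilon n)^2}{2n}.
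\end{align*}
Thus $A_t<2\epsilon^2n$ and $t<3\epsilon n$. Taking $t=\min\{\tau,N\}$ shows
that $\tau<3\epsilon n$, and \eqref{e:explore} follows.

Stop after step $\tau$ and condition on the outcomes of the genuine tests made
so far. These determine whether \eqref{e:explore} holds, and we assume that it
does. The untested pairs are still edges independently with probability $p$.
Since $A_\tau=0$, no edge leaves the set $R=\{v_1,\ldots,v_\tau\}$, so we can
treat $G[R]$ and $G-R$ separately.

The edges found by the tests form a forest on $R$. A pair $v_iv_j$ with
$i<j\leq\tau$ is untested only if $v_j$ was active throughout step $i$. So $R$
contains at most $\sum_{i\leq\tau}A_i\leq6\epsilon^3n^2$ untested pairs. The
number of edges among them is binomial with mean at most $8\epsilon^3n$, and by
Chebyshev's inequality it is whp at most $9\epsilon^3n$. By \eqref{e:forest},
whp $\tw(G[R])\leq9\epsilon^3n+1$.

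The graph $G-R$ is distributed as $G(n-\tau,p)$, where
$(n-\tau)p\leq(1-2\epsilon)(1+\epsilon)\leq1-\epsilon$. We finish with the
usual first moment argument (see \cite[Chapter 5]{JLR}). A connected graph with
more than one cycle contains a theta graph, two cycles sharing one vertex, or
two disjoint cycles joined by a path. Each of these consists of a path and two
extra edges, one from each end of the path to another of its vertices. The
expected number of such subgraphs in $G-R$ is at most
\[
\sum_{j\geq1}j^2(n-\tau)^jp^{j+1}\leq p\sum_{j\geq1}j^2(1-\epsilon)^j
\leq\frac{2p}{\epsilon^3}=o(1).
\]
So whp every component of $G-R$ has at most one cycle, and then
$\tw(G-R)\leq2$ by \eqref{e:forest}. Altogether, whp
$\tw(G)\leq9\epsilon^3n+1\leq27\epsilon^3n$.
\end{proof}

\section{Discussion}\label{s:disc}

In Section \ref{s:lower} the assumption $\epsilon\leq1$ served only to bound
$\epsilon\ell$ from above. If $\epsilon\leq K$ for a constant $K$, then
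$\epsilon\ell\leq512+K$ and the proof goes through with $D$ and $c$ depending
on $K$. It therefore also gives the theorem of Lee, Lee and Oum \cite{LLO} that
whp $G\left(n,\frac dn\right)$ has linear rank-width for every fixed $d>1$.

We have not tried to optimise $c$. When $\epsilon\to0$, the structural approach
of \cite{DEK} gives a far better numerical constant than ours. Neither approach
gives matching constants in the upper and lower bounds, and so our argument
leaves open the second question of Do, Erde and Kang.

\begin{question}[{\cite[Question 5.2]{DEK}}]
In the setting of Theorem \ref{t:DEK}, do the tree-width and the rank-width,
divided by $\epsilon^3n$, converge in probability to constants? If so, what are
the limits?
\end{question}

\end{document}
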